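\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The sharp rate of homogenization with an interface]{Periodic homogenization with an interface: the sharp rate in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a diffusion on the line whose drift is periodic and centred on each side of a bounded interface. Hairer and Manson showed that its diffusive rescalings converge in law to a rescaled skew Brownian motion. We prove that the two processes can be coupled so as to remain within distance $\CO(\log T)$ up to time $T$. It follows that the rate of convergence on path space, in the Wasserstein and Prokhorov distances, is $\eps\log(1/\eps)$. This order is exact whenever one of the two periodic drifts is non-zero.

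The proof applies the dyadic method of Koml\'os, Major and Tusn\'ady twice: to the heavy-tailed inverse local times at a distinguished point, and to the excursions from that point.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the real-valued solution to
\begin{equation}\label{e:X}
dX(t)=b(X(t))\,dt+dB(t)\;,
\end{equation}
and set $X^\eps(t)=\eps X(t/\eps^2)$. Suppose that $b$ agrees with one centred periodic function far to the right and with another one far to the left. Using the framework of \cite{FW}, Hairer and Manson \cite{HM1} proved that $X^\eps$ converges weakly to a skew Brownian motion, stretched by a different factor on each half-line. They treated higher dimensions in \cite{HM2}. Their arguments rest on compactness and give no rate. The purpose of this article is to find the exact rate in dimension one, for the law of the whole path.

Rates are known for the associated partial differential equations. Interfaces in divergence form are studied in \cite{Jos,JR}, and Zhang \cite{Zha} obtained the rate $\eps$ for the elliptic equation in the setting of \cite{HM2}, in dimension at least three. Such estimates do not control the paths in the supremum norm. For random walks with an interface there are many functional limit theorems, surveyed in \cite{Pil}, and also a local limit theorem \cite{EPW}. The best pathwise estimate with a skew limit that we know of is due to Cs\'aki, Cs\"org\H{o}, F\"oldes and R\'ev\'esz \cite[Theorem~2.2]{CCFR}. It covers the simple skew random walk, uses the Skorokhod embedding, and has error $(T\log\log T)^{1/4}(\log T)^{1/2}$ at time $T$. Up to logarithms, this corresponds to the rate $\eps^{1/2}$.

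Let us first ask what the answer should be. In the absence of an interface, the error $\log T$ of Koml\'os, Major and Tusn\'ady \cite{KMT} is available for Markov additive functionals and for regenerative processes \cite{MR,BS}. It is not clear that it survives an interface. Two paths at distance $\log T$ need not agree on whether they have touched the interface, and a path that touches it may leave on the other side for a long time. One therefore has to match the \emph{times} at which the long excursions begin and end, together with their signs. Two features of the problem make this possible:
\begin{itemize}
\item The times spent above and below a point $x_0$, as functions of the local time at $x_0$, are independent subordinators. We will show that each lies within $\CO(\log T)$ of a $\frac12$-stable subordinator plus a linear drift, although its increments have infinite mean.
\item If the limit is skew, there is exactly one $x_0$ for which the two drifts cancel. This point is the effective position of the interface.
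\end{itemize}
An error of order $\log T$ in time displaces a diffusion by at most $\CO(\log T)$, so it then remains to couple excursions of prescribed length.

We now fix the notation. We assume that $b$ is bounded and measurable, and that $b(x)=b_\pm(x)$ for $\pm x>\eta$, where the $b_\pm$ have period $1$ and $\int_0^1b_\pm=0$. Let $V(x)=\int_0^xb$, let $I_+=[\eta,\eta+1]$ and $I_-=-I_+$, and put
\[
\lambda_\pm=\int_{I_\pm}e^{2V}\;,\quad P_\pm=\int_{I_\pm}e^{-2V}\;,\quad
C_\pm=(\lambda_\pm P_\pm)^{-1/2}\;,\quad \frac p{1-p}=\frac{\lambda_+C_+}{\lambda_-C_-}\;.
\]
The limiting process $\bar X$ of \cite{HM1}, denoted there by $B_{C_\pm,p}$, is obtained from a skew Brownian motion with parameter $p$ by multiplying its positive values by $C_+$ and its negative values by $C_-$. In Section~\ref{s:dens} we define an explicit harmonic coordinate $H\colon\R\to\R$, which vanishes at $x_0$ and satisfies $\sup_x|H(x)-x|<\infty$. Our main result is:

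\begin{thm}\label{t:main}
There is a constant $C$, depending only on $b$, such that for all $x\in\R$ and $T\ge2$ one can couple $X$ started at $x$ with $\bar X$ started at $H(x)$ so that
\[
\Prob\Bigl(\sup_{t\le T}|X(t)-\bar X(t)|>C\log T\Bigr)\le \frac CT\;.
\]
\end{thm}

Let $\Prob^\eps_x$ and $\bar\Prob_x$ be the laws on $\mathcal C([0,1],\R)$ of $X^\eps$ and $\bar X$ started at $x$. Write $\CW_\nu$ for the Wasserstein distance of order $\nu$ and $\Pi$ for the Prokhorov distance, both relative to the supremum norm. Set $x_\eps=\eps H(x/\eps)=x+\CO(\eps)$.

\begin{thm}\label{t:rate}
For $\nu\in[1,\infty)$, $\eps\le\frac12$ and $x\in\R$,
\[
\CW_1(\Prob^\eps_x,\bar\Prob_x)+\CW_\nu(\Prob^\eps_x,\bar\Prob_{x_\eps})+\Pi(\Prob^\eps_x,\bar\Prob_{x_\eps})\le C_\nu\,\eps\log(1/\eps)\;.
\]
Conversely, suppose that $b_+$ or $b_-$ is not almost everywhere zero. Then for every $x$ there is $c_x>0$ such that, for all sufficiently small $\eps$,
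\[
\inf_{y\in\R}\min\bigl\{\CW_1(\Prob^\eps_x,\bar\Prob_y),\,\Pi(\Prob^\eps_x,\bar\Prob_y)\bigr\}\ge c_x\,\eps\log(1/\eps)\;.
\]
\end{thm}

\begin{remark}
Theorem~\ref{t:rate} contains the main theorem of \cite{HM1}, and it requires no smoothness of $b$. Some hypothesis is needed for the lower bound, since $X^\eps$ and $\bar X$ have the same law when $b=0$.
\end{remark}

\begin{remark}
The coupling of conditional quantiles along a dyadic tree comes from \cite{KMT}. Versions for random walk bridges are in \cite{LTF,DW}. Lemma~\ref{l:quant} is a variant of the quantile inequalities surveyed in \cite{MZ}, and the lower bound adapts the classical argument based on the Erd\H{o}s--R\'enyi law \cite{ER}. What we add is the logarithmic coupling with a stable subordinator, the choice of $x_0$, and the coupling of excursions in an inhomogeneous medium.
\end{remark}

In Section~\ref{s:dens} we pass to natural scale and estimate the densities that we need. Bridges are coupled in Section~\ref{s:bridge} and inverse local times in Section~\ref{s:clock}. Section~\ref{s:paths} combines the two couplings, and Section~\ref{s:rate} proves Theorem~\ref{t:rate}.

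Throughout, $c$ and $C$ are positive constants that may change from line to line and depend only on $b$ unless stated otherwise. We write $f\asymp g$ if $cg\le f\le Cg$. The letter $\xi$ denotes a standard Gaussian variable, and $\CN(z)=\Prob(\xi>z)$. The \emph{$z$-quantile} of a law is its quantile of level $1-\CN(z)$.

\section{Estimating the densities}\label{s:dens}

Let $\mathsf s(x)=\int_{x_0}^xe^{-2V}$ and $Y=\mathsf s(X)$. Then
\[
dY=m(Y)^{-1/2}\,dB\;,\qquad m(\mathsf s(x))=e^{4V(x)}\;.
\]
The function $m$ is Lipschitz and $m\asymp1$. Near $\pm\infty$ it is periodic, with period $P_\pm$ and mean $\mu_\pm^2$, where $\mu_\pm=\lambda_\pm C_\pm$. Hence
\[
y\mapsto\int_0^y\bigl(m(\pm w)-\mu_\pm^2\bigr)\,dw
\]
is periodic for large $y$, and we call its mean over a period $d_\pm$. Moving the origin of the $y$-axis to the right by $h$ adds $(\mu_+^2-\mu_-^2)h$ to $d_++d_-$. If $p\ne\frac12$, that is if $\mu_+\ne\mu_-$, we can therefore define $x_0$ by
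\begin{equation}\label{e:x0}
d_++d_-=0\;.
\end{equation}
If $p=\frac12$, we take $x_0=0$.

Let $\bar Y$ be the diffusion obtained on replacing $m$ by $\mu_\pm^2$ on $\R_\pm$. Multiplying it by $\mu_\pm$ on $\R_\pm$ gives a skew Brownian motion with parameter $\mu_+/(\mu_++\mu_-)=p$, see \cite{Lej}. Thus $\bar X=\Theta(\bar Y)$, where $\Theta(y)=y/P_\pm$ on $\R_\pm$. We set $H=\Theta\circ\mathsf s$. The function $H(x)-x$ is periodic near $\pm\infty$, hence bounded. Both $Y$ and $\bar Y$ satisfy the exponential martingale inequality
\begin{equation}\label{e:mart}
\Prob_y\Bigl(\sup_{s\le t}|Y(s)-y|\ge r\Bigr)\le2e^{-cr^2/t}\;.
\end{equation}

For $\Re k>0$, let $\varphi(k,\cdot)$ and $\psi(k,\cdot)$ solve $f''=k^2mf$ on $\R_+$, with $\varphi(0)=0$, $\varphi'(0)=1$, $\psi(0)=1$ and $\psi\in L^2$. Put $\Phi(k)=-\psi'(k,0)$. A subscript $\pm$ indicates that $m$ is replaced by $m(\pm\,\cdot)$. \emph{All Laplace transforms are evaluated at $k^2/2$.} We use the following facts from the theory of linear diffusions \cite{IM,SVY}.

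\begin{enumerate}
\item[(F1)] Let $q_t(x,y)$ be the symmetric transition density, with respect to $m(y)\,dy$, of $Y$ on $\R_+$ killed at the hitting time $\tau$ of $0$. For $x\le y$ its Laplace transform is $G=2\varphi(x)\psi(y)$. Under $\Prob_y$, the time $\tau$ has density $f^*_y(t)=\lim_{x\to0}q_t(x,y)/2x$ and Laplace transform $\psi(y)$.
\item[(F2)] For the process on $\R$ without killing, the corresponding transform is
\[
G=\frac{2\psi_-(|x|)\psi_+(y)}{\Phi_++\Phi_-}\qquad\text{or}\qquad G=2\varphi_+(x)\psi_+(y)+\frac{2\psi_+(x)\psi_+(y)}{\Phi_++\Phi_-}\;,
\]
according as $x\le0\le y$ or $0\le x\le y$.
\item[(F3)] Let $\Sigma^\pm(u)$ be the total length of the excursions of sign $\pm$ completed when the local time at $0$ reaches $u$. With a suitable normalisation of local time, the $\Sigma^\pm$ are driftless subordinators with Laplace exponents $\Phi_\pm$, independent of each other and of $\tau$. Given $\tau$ and $\Sigma^\pm$, the path up to $\tau$ and the excursions are independent bridges of the killed processes.
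\end{enumerate}
Here a bridge with an endpoint at $0$ is defined by letting that endpoint tend to $0$. For $m=1$, the killed bridge from $x$ to $0$ is the norm of a three-dimensional Brownian bridge from $(x,0,0)$ to the origin.

After a linear change of the space variable, it will be enough to work in two settings, which we keep until the end of Section~\ref{s:clock}:
\begin{enumerate}
\item[(H)] the process lives on $\R_+$, it is killed at $0$, and $\mu_+=1$;
\item[(R)] the process lives on $\R$, and $\mu_+=\mu_-=1$.
\end{enumerate}
In both, $q_t$ is the transition density and $\bar q_t$ is the same object for $m=1$. With $g_t(r)=(2\pi t)^{-1/2}e^{-r^2/2t}$, we have $\bar q_t=g_t(x-y)(1-e^{-2xy/t})$ in (H) and $\bar q_t=g_t(x-y)$ in (R). Put $\br x=x\wedge1$ in (H) and $\br x=1$ in (R).

In (H) we also write $d=d_+$ and $S(u)=\Sigma^+(u)-2du$, and we let $f_u$ be the density of $S(u)$. For $m=1$ this process is the stable subordinator $\bar S$, with transform $e^{-uk}$ and density $\bar f_u(t)=(u/t)g_t(u)$. This section is devoted to the following estimates.

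\begin{prop}\label{p:dens}
There is a constant $M$ such that the following holds for $t\ge M(1+r)$, with $\vartheta=r/t+t^{-1/2}$.
\begin{enumerate}
\item[(a)] If $r=|x-y|$, then $q_t(x,y)=\bar q_t(x,y)\exp(\Xi+\CO(\vartheta))$.
\item[(b)] In (H), both $f_r(t)$ and $f^*_r(t)$ are of the form $\bar f_r(t)\exp(\Xi+\CO(\vartheta^2))$.
\end{enumerate}
In each case, $\Xi$ is a locally Lipschitz function of the variables involved, with
\[
|\Xi|\le Cr^4/t^3\;,\qquad|\partial_t\Xi|\le Cr^4/t^4\;,\qquad\text{and, in (a),}\quad|\partial_y\Xi|\le Cr^3/t^3\;.
\]
Moreover, $q_t(x,y)\le C\br x$ for all $x,y$ and all $t\ge M$.
\end{prop}

\begin{proof}
By symmetry we may assume that $x\le y$ and $y\ge0$.

\emph{Small $k$.} Consider (H), and let $\mathcal M$ be the transfer matrix of $f''=k^2mf$ over one period $P$ of the periodic region. It is entire in $k^2$, its trace is $2+k^2P^2+\CO(k^4)$, and $\mathcal M_{12}=P+\CO(k^2)$. The equation $2\cosh(P\kappa)=\operatorname{tr}\mathcal M$ therefore has an odd, real analytic solution $\kappa(k)=k+\CO(k^3)$ near $0$. In particular, $\Re\kappa$ and $\Re k$ have the same sign. The eigenvector $(1,(e^{-P\kappa}-\mathcal M_{11})/\mathcal M_{12})$ is analytic in $k$. Hence $\psi$ extends analytically to a disc around $k=0$, and
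\[
\psi(k,y)=e^{-\kappa y}\alpha(k,y)\;,
\]
where $\alpha$ is periodic in $y$ throughout the periodic region and $\alpha(k,0)=\alpha(0,y)=1$.

Insert $\alpha=1+k\alpha_1+k^2\alpha_2+\cdots$ into $\alpha''-2\kappa\alpha'+\kappa^2\alpha=k^2m\alpha$. This gives $\alpha_1''=0$, so that $\alpha_1=0$, and then $\alpha_2''=m-1$. Since $\alpha_2'$ has mean zero over a period, $\alpha_2'(0)=-d$. Thus, uniformly in $y$,
\begin{equation}\label{e:small}
\begin{gathered}
\alpha(k,y)=1+\CO(|k|^2\br y)\;,\qquad\alpha(k,y)-\alpha(-k,y)=\CO(|k|^3\br y)\;,\\
\Phi(k)=k+dk^2+\CO(k^3)\;,\qquad\varphi(k,x)=\frac{\psi(-k,x)-\psi(k,x)}{\Phi(k)-\Phi(-k)}\;.
\end{gathered}
\end{equation}
Fix $\delta>0$ much smaller than the radius of the disc.

\emph{Large $k$.} Let $|k|\ge\delta$ and $|\arg k|\le\arctan2$, and put $\|f\|_k^2=\int(|f'|^2+|kf|^2)$. Since $\arg k^2$ stays away from $\pm\pi$, we have $|\int(|f'|^2+k^2m|f|^2)|\ge c\|f\|_k^2$. Also $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2\le\|f\|_k^2/|k|$. Testing the equation for $G(\cdot,y)$ against its complex conjugate now gives $|G|\le C$ in both settings.

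Next, $\Phi=\int_0^\infty(\psi'\chi'+k^2m\psi\chi)$ for every $\chi\in H^1$ with $\chi(0)=1$. Taking for $\chi$ first the conjugate of $\psi$ and then $e^{-|k|y}$, we get $c\|\psi\|_k^2\le|\Phi|\le C|k|^{1/2}\|\psi\|_k$. Therefore $\|\psi\|_2^2\le C/|k|$, which forces $\|\psi'\|_2^2\ge c|k|$. It follows that
\begin{equation}\label{e:large}
|\psi|\le C\;,\qquad|\Phi|\le C|k|\;,\qquad\Re\Phi\ge c|k|-C(\Re k^2)_-\;.
\end{equation}
On $[0,1]$, Gronwall's lemma gives $|\varphi(x)-x|\le Cx^2e^{C|k|}$ and $|\psi(y)-1|\le Cye^{C|k|}$. Consequently, for all $x\le y$,
\begin{equation}\label{e:Gbound}
|G|\le C\br xe^{C|k|}\;,\qquad\text{and, in (H),}\quad|G-2x|\le Cxy\,e^{C|k|}\;.
\end{equation}
By \eqref{e:small}, these bounds also hold when $\delta/2\le|k|\le2\delta$ and $\Re k\ge0$.

\emph{Inversion.} Each of the functions $F=q,f^*_r,f_r$ is recovered from its transform $\hat F$ by
\begin{equation}\label{e:inv}
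F(t)=\frac1{2\pi i}\int_\Gamma e^{tk^2/2}\hat F(k)\,k\,dk\;.
\end{equation}
The contour $\Gamma$ comes in along the ray through $\delta(\frac12-i)$, joins that point to $\delta(\frac12+i)$ inside $\{|k|\le2\delta\}$, and leaves along the conjugate ray. Note that $k\hat F$ is analytic in this disc. For $q$, \eqref{e:inv} is the resolvent formula for a self-adjoint semigroup. For $f^*$ it follows on dividing by $2x$ and using \eqref{e:Gbound}. For $f_r$ we have $\hat F=e^{-r(\Phi-dk^2)}$, and \eqref{e:large} shows that the Bromwich integral converges absolutely and can be moved to $\Gamma$ when $t\ge M(1+r)$.

Call a part of $\Gamma$ \emph{outer} if $|k|\ge\delta/2$ and $\Re k^2\le-c|k|^2$ on it. For $M$ large, the outer parts of the contours used below contribute $\CO(e^{-ct})$ to $f_r$ and $f_r^*$, and $\CO(\br xe^{-ct})$ to $q$. They contribute $\CO(xy\,e^{-ct})$ to $q-\bar q$ in (H), by \eqref{e:Gbound}, and $\CO(re^{-ct})$ to $f_r-\bar f_r$.

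\emph{Near the boundary.} Let $\Gamma$ run through $[-i\delta,i\delta]$, joined to the rays by horizontal segments. On the imaginary segment $|kG|\le C\br x$, which proves the last assertion of the proposition. Only the odd part of $G$ contributes there. In (H) it equals
\[
-(\Phi(k)-\Phi(-k))\,\varphi(x)\varphi(y)\;,\qquad\text{with}\quad\varphi(x)=k^{-1}\sinh(kx)+\CO(|k|^2x)\;.
\]
It thus differs from its value for $m=1$ by $\CO(|k|^3xy)$, so $q-\bar q=\CO(xy\,t^{-5/2})$. Dividing by $2x$ gives $f^*_r-\bar f_r=\CO(rt^{-5/2})$. The same bound holds for $f_r-\bar f_r$, since the transforms differ by at most $Cr|k|^3e^{Cr|k|^3}$ on the segment. These are relative errors $\CO(1/t)$ if $y\le\sqrt t$ in (a), or if $r\le\sqrt t$ in (b). The function $\Xi$ defined next is $\CO(1/t)$ in this range, so these cases are settled.

\emph{The saddle point.} In the remaining cases we write $\hat F\,k\,dk=e^{-r\kappa}A\,d\kappa$. For $q$ and $f^*$ in (H), $\kappa$ is the function above. For $f_r$ we take $\kappa=\Phi-dk^2$. In (R), $\kappa$ is the average over $w\in[x,y]$ of $\kappa_{\operatorname{sign}w}$. Always $\kappa=k+\CO(k^3)$, uniformly in $x,y$, so that $\Lambda(\kappa)=k^2/2$ satisfies $\Lambda''=1+\CO(\kappa^2)$. By (F1), (F2) and \eqref{e:small}, for $\Re\kappa\ge0$,
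\[
A=\begin{cases}
1+\CO(|\kappa|)&\text{for $q$ in (R),}\\
\kappa+\CO(|\kappa|^3)&\text{for $f_r$ and $f_r^*$,}\\
1-e^{-2\kappa x}+\CO\bigl(|\kappa|^2(1\wedge|\kappa|x)\bigr)&\text{for $q$ in (H).}
\end{cases}
\]
Let $v\ge0$ solve $\Lambda'(v)=r/t$, so that $v=(r/t)(1+\CO(r^2/t^2))$, and set
\[
\Xi=\frac{r^2}{2t}+t\Lambda(v)-rv=\frac{r^2}{2t}-\max_{k\in[-\delta,\delta]}\Bigl(r\kappa(k)-\frac{tk^2}2\Bigr)\;.
\]
The maximiser is $r/t+\CO(r^3/t^3)$. The stated bounds on $\Xi$ follow by evaluating and differentiating at the maximiser, since $\partial_y(r\kappa(k))$ and $-\partial_x(r\kappa(k))$ both equal $k+\CO(k^3)$.

Choose $\Gamma$ to contain the arc $\kappa=v+i\theta$, $|\theta|\le\delta$, and join its ends to the rays by segments in the $\kappa$-plane. Everything but the arc is outer. On the arc,
\[
t\Lambda(\kappa)-r\kappa=-\frac{r^2}{2t}+\Xi-\frac{t\theta^2}2\bigl(1+\CO(v^2+\theta^2)\bigr)\;.
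\]
Gaussian integration shows that the arc contributes $g_t(r)e^\Xi$ times, respectively,
\[
1+\CO(\vartheta)\;,\qquad v+\CO(\vartheta^3)\;,\qquad1-e^{-2x(v+x/t)}+\CO\bigl(\vartheta^2(1\wedge\vartheta x)\bigr)\;.
\]
In the second case $r\ge\sqrt t$, so the factor is $(r/t)(1+\CO(\vartheta^2))$. In the third case $y\ge\sqrt t$, so $\vartheta\le2y/t$. Since $v+x/t=(y/t)(1+\CO(\vartheta^2))$, the factor is $(1-e^{-2xy/t})(1+\CO(\vartheta^2))$. Finally $r^2/t\le t/M^2$, so the outer contributions are absorbed in these errors when $M$ is large.
\end{proof}

\section{Coupling the bridges}\label{s:bridge}

In this section, $Y$ and $\bar Y$ denote the bridges from $x$ to $y$ of duration $\ell$ associated with $q$ and $\bar q$. Our goal is:

\begin{prop}\label{p:bridge}
Consider (R), or (H) with $y=0$. Let $L\ge\log(3+\ell)$ and $(x-y)^2\le L\ell$. There are a coupling of the two bridges and a grid in $[0,\ell]$ of mesh at most $CL$ such that, with probability at least $1-e^{-L}$, one has $|Y-\bar Y|\le CL$ at every grid point.
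\end{prop}

We begin with a quantile inequality that will also serve in the next section.

\begin{lem}\label{l:quant}
Fix $n,K\ge1$, $c_0>0$, and $\delta>0$ with $32K(2\delta)^n\le1$. For $a\ge1$ and $N>0$, let $\rho(z)=K(a+|z|)^{n+1}N^{-n}$. Let $W\in[-\infty,\infty]$ be a random variable with $\Prob(|W|>\delta N)\le e^{-c_0N^2}$. Suppose that on $[-\delta N,\delta N]$ its law has density $e^{h_0+h(z)}$ with respect to that of $\xi$, where $h_0$ is a constant and
\[
|h(z)|\le(1+|z|)\rho(z)\;.
\]
Then the $z$-quantile $Q(z)$ of $W$ satisfies $|Q(z)-z|\le C\rho(z)$ whenever $a+|z|\le cN$. Here $c$ and $C$ depend only on $n,K,c_0,\delta$.
\end{lem}

The conclusion is void unless $a\le cN$. When checking the hypotheses we may therefore assume that $a/N$ is as small as we like, and hence that $N$ is large.

\begin{proof}
By symmetry, let $z\ge0$. Write $\rho=\rho(z)$ and extend $h$ by zero. Distinguishing $s\le a+z$ from $s>a+z$, we find for $s\ge0$ that
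\[
|h(z+s)|\le C\rho\,(1+z+s)+\theta(s)\;,\qquad\theta(s)=\min(C\rho s^{n+2},s^2/8)\;.
\]
Given $\xi>z$, the variable $\xi-z$ is stochastically smaller than $|\xi|$. Moreover $\E e^{C\rho|\xi|}\le e^{C'(\rho+\rho^2)}$ and $\E e^{2\theta(|\xi|)}\le1+2\E[\theta(|\xi|)e^{\xi^2/4}]\le1+C\rho$. By Cauchy--Schwarz,
\[
\log\E\bigl[e^{|h(\xi)|}\bigm|\xi>z\bigr]\le C\rho\,(1+z+\rho)\;.
\]
By Jensen's inequality, the same bound holds for $|\log\E[e^{h(\xi)}\mid\xi>z]|$. Used at $z=0$ on both half-lines, it controls the normalising constant $h_0$.

If $a+z\le c_1N$, all these integrals, as well as $\CN(z)$, lie between $e^{-Cc_1^2N^2}$ and $e^{Cc_1^2N^2}$. For $c_1$ small, the masses of $W$ and $\xi$ outside $[-\delta N,\delta N]$ therefore cause only relative errors $e^{-cN^2}\le C\rho$. We conclude that
\begin{equation}\label{e:tail}
\bigl|\log\Prob(W>z)-\log\CN(z)\bigr|\le C\rho(z)\bigl(1+z+\rho(z)\bigr)\;,\qquad0\le z\le c_1N-a\;.
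\end{equation}

Recall that $\log\CN(z_1)-\log\CN(z_2)\ge c(z_2-z_1)(1+z_2)$ for $0\le z_1\le z_2$. Take $K'$ large, and then the constant $c$ of the statement so small that $z'=z+K'\rho$ satisfies $a+z'\le2(a+z)\le c_1N$. The error in \eqref{e:tail} at $z'$ is at most $C\rho(1+z')$, with $C$ independent of $K'$. Hence $\Prob(W>z')<\CN(z)$, so that $Q(z)\le z+K'\rho$. If $z\ge K'\rho$, the same comparison at $z-K'\rho$ gives $Q(z)\ge z-K'\rho$. Otherwise, the upper bound applied to $-W$ gives $Q(z)\ge Q(0)\ge-K'\rho(0)\ge z-2K'\rho$.
\end{proof}

Let $Q(x,y,z)$ and $\bar Q(x,y,z)$ be the $z$-quantiles of the midpoints of the two bridges from $x$ to $y$ of duration $2t$.

\begin{lem}\label{l:mid}
In both (H) and (R):
\begin{enumerate}
\item[(a)] $|\bar Q(x,y,z)-\bar Q(x',y',z)|\le\max(|x-x'|,|y-y'|)$.
\item[(b)] If $\omega=1+z^2+(x-y)^2/t\le ct$, then $|Q(x,y,z)-\bar Q(x,y,z)|\le C_0\omega$, for a constant $C_0$.
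\end{enumerate}
In (R), if $1+z^2\le ct$, the $z$-quantile at time $t$ of the unconditioned process started at $x$ is $x+z\sqrt t+\CO(1+z^2)$.
\end{lem}

\begin{proof}
In (H) we may assume $x,y>0$, by continuity. The midpoint of $\bar Y$ has density $\bar\pi(w)\propto\bar q_t(x,w)\bar q_t(w,y)$, and
\begin{equation}\label{e:score}
(\log\bar\pi)'(w)=\frac{x+y-2w}t+\beta(x,w)+\beta(y,w)\;.
\end{equation}
Here $\beta=0$ in (R), and $\beta(x,w)=(2x/t)/(e^{2xw/t}-1)\in[0,1/w]$ in (H). In the latter case $\beta$ decreases in both variables, while $x/t+\beta=(x/t)\coth(xw/t)$ increases in $x$. Thus \eqref{e:score} increases with $x$ and $y$, and does not increase when the same $h>0$ is added to $x$, $y$ and $w$. By likelihood ratio ordering, $\bar Q$ increases with $x$ and $y$, and $\bar Q(x+h,y+h,z)\le\bar Q(x,y,z)+h$. This proves (a).

For (b), we first compare $\bar\pi$ with the density $\tilde\pi\propto m\bar\pi$. Let $\bar F,\tilde F$ be the distribution functions, and let $\tilde Q(z)$ be the $z$-quantile of $\tilde\pi$. The function $m-1$ has a bounded primitive and $\bar\pi$ is unimodal. Integration by parts gives $|\int_{-\infty}^w(m-1)\bar\pi|\le C\bar\pi(w)$ to the left of the mode, where also $\bar F(w)\max\bar\pi\le\bar\pi(w)$ by log-concavity. The analogous bounds hold for the upper tails to the right of the mode. In particular $\int m\bar\pi=1+\CO(\max\bar\pi)$, and so $|\tilde F-\bar F|\le C\bar\pi$ everywhere. Along $F_s=(1-s)\bar F+s\tilde F$, a quantile moves at speed $|\tilde F-\bar F|/F_s'\le C$. Hence
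\begin{equation}\label{e:tilde}
|\tilde Q-\bar Q|\le C\;.
\end{equation}

By \eqref{e:score}, $(\log\bar\pi)''\le-2/t$. The contraction theorem \cite{Caf} states that the increasing map from the standard Gaussian law to such a law is $\sqrt{t/2}$-Lipschitz. Equivalently $\bar\pi\ge\sqrt{2/t}\,\mathcal I(\bar F)$, where $\mathcal I$ is the Gaussian density composed with the Gaussian quantile function. Now $\mathcal I$ is concave, symmetric about $\frac12$, and vanishes at $0$. Since $\tilde\pi\asymp\bar\pi$, we get $\tilde\pi\ge ct^{-1/2}\mathcal I(\tilde F)$, that is $\tilde Q'\le C\sqrt t$.

By \eqref{e:score} again, the mode of $\bar\pi$ is within $\sqrt t$ of $(x+y)/2$, and the median is within $C\sqrt t$ of the mode. With $a=1+|x-y|/\sqrt t$, we obtain
\[
|\tilde Q(z)-x|+|\tilde Q(z)-y|\le C\sqrt t\,(a+|z|)\;.
\]

The midpoint of $Y$ has density $\pi(w)=q_t(x,w)q_t(w,y)m(w)/q_{2t}(x,y)$. Let $W$ be its image under $\tilde Q^{-1}$. Its density relative to the Gaussian law is $\pi/\tilde\pi$, evaluated at $\tilde Q(z)$. For $(a+|z|)/\sqrt t$ small, Proposition~\ref{p:dens}(a) shows that this equals $e^{h_0+h(z)}$ with
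\[
|h(z)|\le C\frac{a+|z|}{\sqrt t}+C|z|\frac{(a+|z|)^3}{t}\le K(1+|z|)\frac{(a+|z|)^2}{\sqrt t}\;.
\]
Here we have put the values of $\Xi$ at $z=0$ into $h_0$ and integrated the bound on $\partial_y\Xi$. This is the density hypothesis of Lemma~\ref{l:quant}, with $n=1$ and $N=\sqrt t$.

To check the tail hypothesis, take $\delta$ small and $a/N$ much smaller. On $\{|w-x|\le\delta t\}$ we have $\pi/\tilde\pi\le Ce^{C\delta^4t}$, so this set contributes at most $Ce^{C\delta^4t-\delta^2t/2}$ to $\Prob(|W|>\delta N)$. The complement has $\pi$-mass at most
\[
\frac{\sup_wq_t(w,y)}{q_{2t}(x,y)}\int_{|w-x|>\delta t}q_t(x,w)m(w)\,dw\le\frac{C\br y\,\br xe^{-c\delta^2t}}{c\br x\br yt^{-3/2}e^{-a^2}}\;.
\]
We used \eqref{e:mart}, and the fact that in (H) the process started at $x<1$ reaches $1$ with probability $x$. Both contributions are exponentially small in $t$. Lemma~\ref{l:quant} and $\tilde Q'\le C\sqrt t$ give $|Q-\tilde Q|\le C(a+|z|)^2$, and (b) follows from \eqref{e:tilde}.

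For the last assertion, repeat the proof of (b) with $\bar\pi=g_t(\cdot-x)$, $\pi=q_t(x,\cdot)m$ and $a=1$. The mass of $\{|w-x|>\delta t\}$ is then bounded directly by \eqref{e:mart}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bridge}]
Let $M_1\ge1$ be a constant to be chosen. To every dyadic subinterval $I$ of $[0,\ell]$ with $|I|\ge M_1L$, attach an independent standard Gaussian $\xi_I$. Proceeding from long intervals to short ones, let each bridge take at the midpoint of $I$ the $\xi_I$-quantile of its conditional law, given its own values at the ends of $I$. Fill the remaining intervals with independent bridges. By the Markov property, this is a coupling.

Write $\Delta_I$ for the increment over $I$. We claim that, with probability at least $1-e^{-L}$, every nested chain of these intervals satisfies
\begin{equation}\label{e:chain}
\sum_I\Bigl(1+\xi_I^2+\frac{4(\Delta_I\bar Y)^2}{|I|}\Bigr)\le C_1L\;,
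\end{equation}
where $C_1$ does not depend on $M_1$. Indeed, $\bar Y$ is a Brownian bridge or the norm of a three-dimensional one. Hence $|\Delta_I\bar Y|\le|\Delta_I\mathbf B|+(|x-y|+|\mathbf B(\ell)|)|I|/\ell$ for a Brownian motion $\mathbf B$. A maximal chain has at most $CL$ members. Along it, each coordinate of $\Delta_I\mathbf B/\sqrt{|I|}$ has covariance matrix $(2^{-|i-j|/2})$, whose operator norm is bounded. The sum $\mathcal S$ in \eqref{e:chain} therefore satisfies $\E e^{c\mathcal S}\le e^{CL}$. There are at most $e^L$ maximal chains, which proves the claim.

Assume \eqref{e:chain} and put $D=2C_0C_1L$. We show by induction on the generation that $|Y-\bar Y|\le D$ at all the points constructed. Suppose that this holds at the ends of $I$ and of its ancestors. Let $\omega_I=1+\xi_I^2+2(\Delta_IY)^2/|I|$. Summing over $I$ and its ancestors,
\[
\sum_{I'\supseteq I}\omega_{I'}\le C_1L+\sum_{I'\supseteq I}\frac{16D^2}{|I'|}\le C_1L+\frac{32D^2}{M_1L}\le2C_1L
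\]
if $M_1$ is large. For large $M_1$ this also shows that Lemma~\ref{l:mid}(b) applies to each $I'$. By parts (a) and (b) of that lemma, the error at the midpoint of $I'$ exceeds the larger of the errors at its ends by at most $C_0\omega_{I'}$. The errors at $0$ and $\ell$ vanish. The error at the midpoint of $I$ is thus at most $C_0\sum\omega_{I'}\le D$.
\end{proof}

\section{Coupling the clocks}\label{s:clock}

We work in (H) and turn to the process $S(u)=\Sigma^+(u)-2du$. We will prove:

\begin{prop}\label{p:clock}
\begin{enumerate}
\item[(a)] For every $u>0$, a variable with density $f_u$ or $f_u^*$ can be constructed within distance $C(1+\xi^2)$ of $u^2/\xi^2$, which has density $\bar f_u$.
\item[(b)] For every $U>0$ and every integer $J\ge1$, one can couple $S$ and $\bar S$ so that
\[
\Prob\Bigl(\max_{0\le j\le2^J}\bigl|S(j2^{-J}U)-\bar S(j2^{-J}U)\bigr|>CJ\Bigr)\le2^{-J}\;.
\]
\end{enumerate}
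\end{prop}

By \eqref{e:small}, $\Prob(S(u)\le s)\le\exp(sk^2/2-uk/2)$ for small $k>0$. Taking for $k$ a small multiple of $w/u$, we get, for each $A>0$,
\begin{equation}\label{e:chernoff}
\Prob\bigl(S(u)\le Au^2/w\bigr)\le e^{-c_Aw}\;,\qquad0<w\le u\;.
\end{equation}

Let $R(t,z)$ be the $z$-quantile of $S(u)$ given $S(2u)=t$. The conditional density is $\pi(s)=f_u(s)f_u(t-s)/f_{2u}(t)$. Define $\bar R$ and $\bar\pi$ in the same way from $\bar S$. The substitution $z=u(2s-t)/\sqrt{ts(t-s)}$ turns $\bar\pi$ into the standard Gaussian density; this description of the stable bridge appears in \cite{HHM}. Hence
\[
\bar R(t,z)=\frac t2(1+\sigma)\;,\qquad\sigma=\frac z{\sqrt{z^2+4u^2/t}}\;.
\]
Writing $s=\bar R(t,z)$, direct computation gives
\begin{equation}\label{e:Rbar}
z^2+\frac{4u^2}t=\frac{u^2}s+\frac{u^2}{t-s}\;,\qquad\partial_z\bar R=\frac{2u^2}{(z^2+4u^2/t)^{3/2}}\;,
\end{equation}
as well as
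\begin{equation}\label{e:contract}
\partial_t\bar R=\frac12+\frac{3\sigma-\sigma^3}4\in[0,1]\;.
\end{equation}
We extend $\bar R$ by $t/2$ for $t\le0$, which preserves $0\le\partial_t\bar R\le1$. This property prevents errors from being amplified down the dyadic tree, even though $\bar\pi$ is not log-concave. The error created at one step is bounded as follows.

\begin{lem}\label{l:split}
For all $u>0$, all $t$ with $f_{2u}(t)>0$, and almost all $z$,
\[
|R(t,z)-\bar R(t,z)|\le C\bigl(1+z^2+\min(u,u^2/t_+)\bigr)\;.
\]
\end{lem}

\begin{proof}
Both laws are symmetric about $t/2$, so we take $z<0$. Then $R$ and $x=\bar R(t,z)$ belong to $[-2|d|u,t/2]$. Let $x_*=M_2(1+u)$ with $M_2$ large. If $t\le2x_*$, the error is at most $C(1+u)$, which suffices because $u\le C(1+\min(u,u^2/t_+))$. If $t>2x_*$, then $u^2/t\le u$ and $u^2/x\le z^2+4u^2/t$. It is then enough to show that
\begin{equation}\label{e:goal}
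|R-x|\le C(1+u^2/x)\;.
\end{equation}

\emph{Case 1: $x\ge x_*$ and $x\ge u^2$.} For $s\in[x/2,3t/4]$, Proposition~\ref{p:dens}(b) gives
\[
\pi(s)=\bar\pi(s)(1+\CO(1/s))\;,\qquad\bar\pi(s)\asymp us^{-3/2}\;.
\]
The two distribution functions agree at $t/2$, so they differ at $x$ by at most $Cux^{-3/2}$. Since $\pi\ge cux^{-3/2}$ on $[x/2,3x/2]$ and $x\ge M_2$, we get $|R-x|\le C$.

\emph{Case 2: $x_*\le x<u^2$.} Let $W$ be the image of a variable of density $\pi$ under the inverse of $\bar R(t,\cdot)$, with $W=\pm\infty$ outside $(0,t)$. We apply Lemma~\ref{l:quant} with
\[
n=4\;,\qquad N=\sqrt u\;,\qquad a=1+2u/\sqrt t\;.
\]
At a point $z'$, put $\zeta^2=z'^2+4u^2/t$, so that $\zeta\le a+|z'|$. By \eqref{e:Rbar}, the smaller of the two pieces $\bar R(t,z')$ and $t-\bar R(t,z')$ lies in $[u^2/\zeta^2,2u^2/\zeta^2]$. Proposition~\ref{p:dens}(b) therefore applies to both pieces when $(a+|z'|)/N$ is small. Its remainders are $\CO((\zeta^2+\zeta^4)/u^2)$. By \eqref{e:Rbar}, the terms $\Xi$ have derivative in $z'$ at most $C(\zeta^8/u^4)(u^2/\zeta^3)=C\zeta^5/u^2$. Thus
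\[
|h(z')|\le K(1+|z'|)(a+|z'|)^5N^{-4}\;.
\]
If $|W|>\delta N$, the smaller piece is at most $2u/\delta^2$. By \eqref{e:chernoff} and Proposition~\ref{p:dens}(b),
\[
\Prob(|W|>\delta N)\le2\,\Prob\bigl(S(u)\le2u/\delta^2\bigr)\,\frac{\sup_{s\ge t/2}f_u(s)}{f_{2u}(t)}\le Ce^{a^2-c\delta^2N^2}\;.
\]
So the hypotheses hold when $a/N$ is small.

At the given $z$ we have $a+|z|\asymp u/\sqrt x\le N/\sqrt{M_2}$. For $M_2$ large, the lemma gives $R=\bar R(t,z')$ with
\[
|z'-z|\le Cu^3x^{-5/2}\le CM_2^{-2}\,u/\sqrt x\;.
\]
Between $z$ and $z'$ we then have $\zeta\ge u/(2\sqrt x)$, and hence $\partial_z\bar R\le16x^{3/2}/u$. This yields $|R-x|\le Cu^2/x$.

\emph{Case 3: $x<x_*$.} Use the monotonicity of $R$ in $z$ and the bound \eqref{e:goal} at $x_*$. This gives $-2|d|u\le R\le C(1+u)$. Since $u\le C(1+u^2/x_*)\le C(1+u^2/x)$, \eqref{e:goal} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:clock}]
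For (a), put $x=u^2/z^2$ and let $R$ be the quantile of level $\Prob(|\xi|>|z|)$ of the variable $\mathcal T$ in question. The claim is \eqref{e:goal}, and we follow the same three cases with $t=\infty$, $\bar\pi=\bar f_u$, and $\pi=f_u$ or $f_u^*$.

In Case 1 the distribution functions now agree at $+\infty$. In Case 2 take $a=1$ and $W=\pm u/\sqrt{\mathcal T_+}$, with an independent fair sign. Proposition~\ref{p:dens}(b) gives $|h(z')|\le C(1+|z'|)^6/u^2$ directly. Moreover $\Prob(|W|>\delta N)\le\Prob(\mathcal T\le u/\delta^2)\le2e^{-c\delta^2u}$, by \eqref{e:chernoff} for $f_u$ and by \eqref{e:mart} for $f_u^*$. The rest of Case 2 and all of Case 3 are unchanged.

For (b), couple $S(U)$ and $\bar S(U)$ by (a). Split the dyadic intervals $I\subseteq[0,U]$ of the first $J$ generations by means of $R(\Delta_IS,\xi_I)$ and $\bar R(\Delta_I\bar S,\xi_I)$, with independent Gaussians $\xi_I$ and $u=|I|/2$. Complete both processes according to their conditional laws.

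By \eqref{e:contract}, the value of $S-\bar S$ at the midpoint of $I$ is a convex combination of its values at the ends of $I$, plus $(R-\bar R)(\Delta_IS,\xi_I)$. By Lemma~\ref{l:split}, the errors at the ends of an interval $I_0$ of generation $J$ are at most
\[
C(1+\xi^2)+C\sum_{I\supsetneq I_0}\Bigl(1+\xi_I^2+\min\bigl(u,u^2/(\Delta_IS)_+\bigr)\Bigr)\;.
\]
Let $I'$ be the half of $I$ that does not contain $I_0$. Since $\Delta_IS\ge\Delta_{I'}S-2|d|u$, the last term is at most
\[
E_I=\min\bigl(u,\,u^2/(\Delta_{I'}S-2|d|u)_+\bigr)\;.
\]
The intervals $I'$ have disjoint interiors, so the $E_I$ are independent. By \eqref{e:chernoff} with $A=1+2|d|$, we have $\Prob(E_I>w)\le e^{-cw}$ for all $w>0$. Therefore each of $\sum E_I$ and $\xi^2+\sum\xi_I^2$ exceeds $CJ$ with probability at most $4^{-J}/2$. Summing over the $2^J$ choices of $I_0$ finishes the proof.
\end{proof}

\section{Convergence of the paths}\label{s:paths}

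We return to the processes $Y$ and $\bar Y$ on $\R$ of Section~\ref{s:dens}. Since $|X-\Theta(Y)|\le C$, $\bar X=\Theta(\bar Y)$ and $\Theta$ is Lipschitz, Theorem~\ref{t:main} is a consequence of:

\begin{thm}
For all $y\in\R$ and $T\ge2$, one can couple $Y$ and $\bar Y$, both started at $y$, so that $\sup_{t\le T}|Y(t)-\bar Y(t)|\le C\log T$ with probability at least $1-C/T$.
\end{thm}

\begin{proof}
We may assume that $T$ is large. Put $L=\log T$, and call an event \emph{likely} if its complement has probability $\CO(1/T)$. By \eqref{e:mart}, for every $A$ there is an $A'$ for which the following is likely: both processes oscillate by at most $A'L$ on every subinterval of $[0,2T]$ of length $AL$. Call a time $t$ \emph{matched} if there is a $\bar t$ with
\[
|t-\bar t|+|Y(t)-\bar Y(\bar t)|\le CL\;.
\]
It is enough to construct a coupling under which it is likely that every $t\le T$ is within $CL$ of a matched time.

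\emph{The case $p=\frac12$.} After scaling we are in (R), and $\bar Y$ is a Brownian motion. Let $Y(T)$ and $\bar Y(T)$ be the $\xi$-quantiles of their laws. On the likely event $\xi^2\le4L$, they differ by at most $CL$, by Lemma~\ref{l:mid}, and $(Y(T)-y)^2\le CLT$. Given $\xi$, apply Proposition~\ref{p:bridge}, with $CL$ in place of $L$, to the bridges from $y$ to $Y(T)$. Adding $(\bar Y(T)-Y(T))t/T$ to the Brownian bridge produces $\bar Y$, and it is likely that all grid points are matched. If $\xi^2>4L$, use independent bridges.

\emph{The case $p\ne\frac12$.} We may assume $|y|\le T+C$. Indeed, from any point with $|y|\ge T$ it is likely that neither process moves by $T/2$ before time $T$. We can thus translate the starting point by a whole number of periods.

The results of Sections~\ref{s:bridge} and~\ref{s:clock} apply on each half-line to $\mu_\pm|Y|$. Undoing this scaling in \eqref{e:small} gives
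\[
\Phi_\pm(k)=\mu_\pm k+d_\pm k^2+\CO(k^3)\;,
\]
whereas the subordinators $\bar\Sigma^\pm$ of $\bar Y$ have exponents $\mu_\pm k$. Divide the interval $[0,T]$ of \emph{local} time into $2^J$ equal cells, where $T^3\le2^J<2T^3$. Apply Proposition~\ref{p:clock} independently to the hitting times $(\tau,\bar\tau)$ of $0$, to $(\Sigma^+,\bar\Sigma^+)$ and to $(\Sigma^-,\bar\Sigma^-)$, with local time multiplied by $\mu_\pm$. The following events are then likely.
\begin{enumerate}
\item[(i)] We have $|\tau-\bar\tau|\le CL$ and $y^2\le CL\tau$. At every cell boundary $u$, and for both signs,
\[
|\Sigma^\pm(u)-2d_\pm u-\bar\Sigma^\pm(u)|\le CL\;.
\]
\item[(ii)] We have $2T\le\bar\tau+\bar\Sigma^+(T)+\bar\Sigma^-(T)\le T^5$.
\item[(iii)] For each process and each cell, at most one excursion is \emph{long}, meaning of length greater than $1$, and the other excursions have total length at most $5L$.
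\end{enumerate}
The bound on $y^2$ in (i) comes from \eqref{e:mart}, and (ii) from the explicit stable law. For (iii), note that a cell has length at most $T^{-2}$, so it carries two long excursions with probability $\CO(T^{-4})$. By the exponential formula for Poisson processes, the total length $\ell_0$ of its other excursions satisfies $\E e^{\ell_0}\le C$. A union bound over the cells gives (iii).

Adding the bounds in (i) and using \eqref{e:x0}, we obtain
\begin{equation}\label{e:sync}
\bigl|(\tau+\Sigma^+(u)+\Sigma^-(u))-(\bar\tau+\bar\Sigma^+(u)+\bar\Sigma^-(u))\bigr|\le CL
\end{equation}
at every cell boundary. The two processes vanish at these respective times, so every cell boundary gives a matched time. By (ii), the initial piece and the cells cover the time interval $[0,T]$ of $Y$.

Consider a cell in which $Y$ spends time more than $C_2L$, with $C_2$ large. By (iii), it contains exactly one long excursion of $Y$. By (i), for each sign the increments of $\Sigma^\pm$ and $\bar\Sigma^\pm$ over the cell differ by at most $CL$. Hence $\bar Y$ has a long excursion of the same sign in the same cell. We pair these two excursions. Their lengths differ by at most $CL$, and so do their starting times, by \eqref{e:sync} and (iii). If $y\ne0$, we also pair the two initial pieces.

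It remains to choose the shapes of all pieces, conditionally on $\tau$, $\bar\tau$ and the four subordinators. Unpaired pieces are sampled independently, as are all pieces if one of (i)--(iii) fails. Consider a pair with lengths $\ell$ and $\bar\ell$, starting at rescaled height $x\in\{0,\mu_\pm|y|\}$. Proposition~\ref{p:bridge}, with a large multiple of $L$ in place of $L$, couples the piece of $\mu_\pm|Y|$ with the path
\[
s\ell\mapsto\bigl|(1-s)(x,0,0)+\sqrt\ell\,\mathbf w(s)\bigr|\;,\qquad s\in[0,1]\;,
\]
where $\mathbf w$ is a standard three-dimensional Brownian bridge. Define the piece of $\mu_\pm|\bar Y|$ by the same formula and the same $\mathbf w$, with $\bar\ell$ in place of $\ell$. Do this independently for each pair. By (F3), both processes have the correct laws.

Replacing $\ell$ by $\bar\ell$ moves times by at most $|\ell-\bar\ell|$ and positions by at most $|\ell-\bar\ell|^{1/2}\sup|\mathbf w|$. There are at most $2T^3+1$ pairs. It is therefore likely that, for all of them, the conclusion of Proposition~\ref{p:bridge} holds and $\sup|\mathbf w|\le C\sqrt L$. All grid points of all paired pieces are then matched. Together with the cell boundaries, they leave no gap longer than $CL$ in $[0,T]$.
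\end{proof}

\section{The rate and its optimality}\label{s:rate}

We finish by proving the two halves of Theorem~\ref{t:rate}.

\begin{proof}[Proof of the upper bounds]
Apply Theorem~\ref{t:main} with starting point $x/\eps$ and $T=\eps^{-2\nu}$, and use the scale invariance of $\bar X$. This couples $\Prob^\eps_x$ with $\bar\Prob_{x_\eps}$ so that the distance $D$ between the paths satisfies
\[
\Prob\bigl(D>C_\nu\eps\log(1/\eps)\bigr)\le C\eps^{2\nu}\;.
\]
The bound on $\Pi$ follows. By \eqref{e:mart}, $\E D^{2\nu}\le C_\nu$ uniformly in $x$ and $\eps$. By Cauchy--Schwarz, the exceptional event contributes at most $C_\nu\eps^\nu$ to $\E D^\nu$, which gives the bound on $\CW_\nu$.

It remains to bound $\CW_1(\bar\Prob_x,\bar\Prob_{x_\eps})$. The diffusion coefficient of $\bar Y$ is bounded below and of bounded variation, so its equation has pathwise unique strong solutions \cite{Nak}. Drive the solutions from $\Theta^{-1}(x)$ and $\Theta^{-1}(x_\eps)$ by the same Brownian motion. They remain ordered, so their distance is a non-negative martingale. It starts below $C\eps$ and has quadratic variation at most $C$ on $[0,1]$. By Doob's inequalities, its supremum exceeds $r$ with probability at most $\min(1,C\eps/r,C/r^2)$. The integral of this over $r>0$ is $\CO(\eps\log(1/\eps))$.
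\end{proof}

\begin{proof}[Proof of the lower bound]
Suppose, say, that $b_+$ is not almost everywhere zero. Then $V$ is not constant on $I_+$, and Cauchy--Schwarz gives $C_+<1$. We can therefore choose $v>2$ and then $\gamma>0$ such that
\[
\theta_1=\frac{\gamma(v+\|b\|_\infty)^2}2<1<\theta_2=\frac{\gamma(v-2)^2}{2C_+^2}\;.
\]
Let $T=\eps^{-2}$ and $h=\gamma\log T$, and start $X$ at $x/\eps$. Call a block $[jh,(j+1)h]\subset[0,T]$ \emph{high} if $X(jh)\ge\sqrt T$.

The paths that exceed $1$ throughout $[\frac12,1]$ form an open set of positive $\bar\Prob_x$-measure, say $3c_x$. By weak convergence, there are at least $T/3h$ high blocks with probability at least $3c_x-o(1)$. On each high block, conditionally on the past, the increment of $B$ exceeds $(v+\|b\|_\infty)h$ with probability $T^{-\theta_1+o(1)}$. Since $\theta_1<1$, the probability that there are $T/3h$ high blocks and that this happens on none of them tends to zero. By \eqref{e:X}, for small $\eps$ the process $X$ increases by at least $vh$ over some high block with probability at least $2c_x$.

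If this occurs and $\sup_{t\le T}|X-\bar X|\le h$, then $\bar X$ starts some block above $\sqrt T-h$ and increases over it by at least $(v-2)h$. Until it hits $0$, the process $\bar X$ evolves as $C_+$ times a Brownian motion. Whatever its starting point, this event has probability at most $T^{1-\theta_2}+o(1)$, which tends to zero.

Thus, for small $\eps$, under every coupling of $\Prob_x^\eps$ with any $\bar\Prob_y$, the paths are more than $2\gamma\eps\log(1/\eps)$ apart with probability at least $c_x$. After renaming the constant, the bound for $\CW_1$ follows from Markov's inequality. The bound for $\Pi$ follows from Strassen's theorem \cite{Str}, by which $\Pi<r$ implies the existence of a coupling with $\Prob(D>r)\le r$.
\end{proof}

\end{document}
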